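\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}

\begin{document}

\title{On the spectrum of the Laplacian: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the generalized Weyl criterion of Charalambous and
Lu and of their $L^1$--$L^\infty$ criterion for the Laplacian, improving the
exponent in the latter from $1/3$ to $1/2$. We then derive their theorems on
asymptotically nonnegative Ricci curvature and on shrinking Ricci solitons
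from one Cauchy--Schwarz inequality, without smoothing the distance function.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an $n$-dimensional Riemannian manifold and let $\Delta$ be its
Laplacian, regarded as a nonpositive self-adjoint operator on $L^2(M)$. If
$M$ is incomplete or has a boundary, we impose Dirichlet or Neumann
conditions. We write $\sigma(-\Delta)$ for the spectrum. The essential
spectrum $\ess(-\Delta)$ is what remains after the isolated eigenvalues of
finite multiplicity are removed.

Weyl's criterion detects a point $\lambda$ of the spectrum by functions $u$
for which $\Delta u+\lambda u$ is small in $L^2$. On a complete manifold the
natural candidates are cut-offs of $e^{i\sqrt\lambda\,r}$, where $r$ is the
distance to a point. But $\Delta r$ may have a singular part on the cut
locus, and then the criterion does not apply to them.

Donnelly~\cite{Don} showed that $\ess(-\Delta)=[0,\infty)$ when the Ricci
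curvature is nonnegative and the volume growth is Euclidean.
Wang~\cite{Wang} dispensed with the volume hypothesis by working in $L^1$ and
invoking Sturm's theorem~\cite{Sturm} on the $L^p$ spectrum, and
Lu--Zhou~\cite{LZ} extended his method. Charalambous and Lu~\cite{CL} replaced
Sturm's theorem by a generalized Weyl criterion (Theorem~\ref{weyl} below).
Its principal consequence is \cite[Theorem 1.1]{CL}, which we prove in the
following sharper form.

\begin{thm}\label{main}
Let $M$ be a Riemannian manifold and let $\lambda,\delta>0$. Suppose that a
nonzero function $u$ in the domain of $\Delta$ satisfies
\begin{equation}\label{hyp}
\|u\|_{L^\infty}\,\|\Delta u+\lambda u\|_{L^1}\le\delta\,\|u\|_{L^2}^2 .
\end{equation}
Then the distance $d$ from $\lambda$ to $\sigma(-\Delta)$ satisfies
\begin{enumerate}
\item[(a)] $d^2<4\delta(\lambda+d)$, and hence
$d<2\sqrt{\lambda\delta}+4\delta$;
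\item[(b)] $d<(\lambda+1)\delta^{1/3}$, whenever the right side is at most
$1$.
\end{enumerate}
If such functions $u$ exist with support outside any given compact set, then
the same bounds hold for the distance from $\lambda$ to $\ess(-\Delta)$.
\end{thm}

Part (b) is the bound of \cite{CL}. It is written there as
$d<\min(1,(\lambda+1)\delta^{1/3})$, but a restriction on $\delta$ is
necessary (Remark~\ref{cap}). The two geometric theorems announced with it,
\cite[Theorems 1.2 and 1.3]{CL}, are the following.

\begin{thm}\label{soliton}
Every complete noncompact gradient shrinking Ricci soliton has
$\ess(-\Delta)=[0,\infty)$.
\end{thm}

\begin{thm}\label{ricci}
Let $M$ be complete and noncompact, with asymptotically nonnegative radial
Ricci curvature with respect to a point $p$. If $\vol(M)<\infty$, assume also
that the volume does not decay exponentially at $p$. Then
$\sigma(-\Delta)=\ess(-\Delta)=[0,\infty)$.
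\end{thm}

The hypotheses of Theorem~\ref{ricci} are defined in
Section~\ref{sec-spectrum}.

The proofs of the criteria in \cite{CL}, and of the later quantitative version
\cite[Theorem 2.2]{CL2}, split the test function into two spectral pieces and
combine two estimates for their norms. Both papers arrive at the exponent
$1/3$. We keep from \cite{CL} the idea of pairing $\Delta u+\lambda u$ with a
function that is bounded because of the maximum principle. We choose the
function $u-e\cdot e^{\Delta/\lambda}u$. The resulting spectral integrand has
a sign, so that this one pairing gives (a).

The larger saving is in the geometric theorems. In \cite{CL},
Theorem~\ref{ricci} requires Theorem~\ref{main}, a smoothing $\tilde r$ of $r$
with controlled Laplacian, $L^1$ estimates for $\Delta\tilde r$, and a
selection of good annuli. The last two steps are done separately for finite
and infinite volume. Later work such as \cite{Sil,DLZ} also smooths $r$. We
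use none of these ingredients. The inequality $\Delta r\le\eps$ makes the
Hermitian form
\[
B(\phi,v)=\int_M \bigl(\pa_r(\phi\bar v)+\eps\,\phi\bar v\bigr)
\]
nonnegative. If $\phi$ varies slowly then $B(\phi,\phi)$ is small, and by the
Cauchy--Schwarz inequality so is $B(\phi,v)$. This is the only difficult term
in the weak form of $(\Delta+\lambda)(e^{i\sqrt\lambda\,r}\phi)$. The same
argument covers solitons.

Several ideas in this argument are borrowed. That an upper bound for
$\Delta r$ controls its size is Wang's observation~\cite{Wang}, made in $L^1$.
Measuring the error against $W^{1,2}$ functions is the Weyl criterion for
quadratic forms, stated by Dermenjian--Durand--Iftimie~\cite{DDI} and proved
in the appendix of Krej\v{c}i\v{r}\'{\i}k--Lu~\cite{KL}. Our slowly varying
functions are of the type used by Brooks~\cite{Br1,Br2}. We prove what we need
of each.

Sections~\ref{sec-weyl} and~\ref{sec-estimate} contain the two criteria.
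Sections~\ref{sec-form}--\ref{sec-soliton} contain the geometric theorems and
can be read independently. We do not treat the supplementary results in
Sections 8 and 9 of \cite{CL}. Throughout, $(\cdot,\cdot)$ and $\|\cdot\|$ are
the Hilbert space inner product, linear in the first variable, and its norm,
and $x_+=\max(x,0)$.

\section{The Generalized Weyl Criterion}\label{sec-weyl}

Let $H$ be a nonnegative self-adjoint operator on a Hilbert space, with
spectral resolution $E$. Unit vectors $\psi_j$ define probability measures
$\mu_j(I)=\|E(I)\psi_j\|^2$ on $[0,\infty)$. We use the variational principle
in the following form.

\begin{lem}\label{var}
Let $G\ge0$ be continuous on $[0,\infty)$, with $G(t)\to\infty$ as
$t\to\infty$. If $\liminf_j\int G\,d\mu_j\le c<\infty$, then $G(t)\le c$ for
some $t\in\sigma(H)$. If in addition $\psi_j\to0$ weakly, then $t$ can be
taken in $\ess(H)$.
\end{lem}

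\begin{proof}
For $c'>c$ the set $I=\{G\le c'\}$ is compact. Since
$c'(1-\mu_j(I))\le\int G\,d\mu_j$, the vectors $E(I)\psi_j$ do not tend to
zero. Thus $E(I)\ne0$, and $I$ meets $\sigma(H)$. If $\psi_j\to0$ weakly, then
$E(I)$ has infinite rank, and $I$ meets $\ess(H)$. Now let $c'\downarrow c$
and use compactness.
\end{proof}

\begin{thm}[{\cite[Theorem 2.3]{CL}}]\label{weyl}
Let $f$ be bounded, positive and continuous on $[0,\infty)$, and let
$\lambda\ge0$. Then $\lambda\in\sigma(H)$ if and only if there are unit
vectors $\psi_j$ in the domain of $H$ for which
\[
a_j=(f(H)(H-\lambda)\psi_j,(H-\lambda)\psi_j)
\quad\text{and}\quad
b_j=(\psi_j,(H-\lambda)\psi_j)
\]
tend to zero. Moreover, $\lambda\in\ess(H)$ if and only if such $\psi_j$ can
be chosen to converge weakly to zero.
\end{thm}

\begin{proof}
Necessity follows from the classical Weyl criterion, because $f(H)$ is
bounded. Conversely, let $m=\min_{[0,\lambda]}f>0$. For $t\ge0$ we have
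\[
|t-\lambda|=(t-\lambda)+2(\lambda-t)_+,\qquad
m(\lambda-t)_+^2\le f(t)(t-\lambda)^2 .
\]
Hence $\int|t-\lambda|\,d\mu_j\le b_j+2\sqrt{a_j/m}\to0$, and
Lemma~\ref{var} applies with $G(t)=|t-\lambda|$ and $c=0$.
\end{proof}

\section{The Distance to the Spectrum}\label{sec-estimate}

The only property of the Laplacian needed for Theorem~\ref{main} is the
maximum principle for the heat equation (see \cite[Section 1.3]{Davies}). We
recall its standard proof.

\begin{lem}\label{heat}
If $u\in L^2\cap L^\infty$ and $s>0$, then
$\|e^{s\Delta}u\|_{L^\infty}\le\|u\|_{L^\infty}$.
\end{lem}

\begin{proof}
Suppose that $u$ is real and $u\le1$. Then $v_s=(e^{s\Delta}u-1)_+$ lies in
the form domain and tends to zero in $L^2$ as $s\to0$. Also
$\frac{d}{ds}\|v_s\|^2=-2\|\n v_s\|^2\le0$, so $v_s=0$. In general, apply this
to $\operatorname{Re}(e^{i\theta}u)/\|u\|_{L^\infty}$ for rational $\theta$.
\end{proof}

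\begin{proof}[Proof of Theorem~\ref{main}]
Let $H=-\Delta$. Normalize $\|u\|=1$, let $\mu$ be the spectral measure of
$u$, and put
\[
G(t)=(t-\lambda)\bigl(1-e^{1-t/\lambda}\bigr).
\]
By Lemma~\ref{heat} and \eqref{hyp},
\begin{equation}\label{upper}
\int G\,d\mu=\bigl((H-\lambda)u,\;u-e\cdot e^{-H/\lambda}u\bigr)
\le(1+e)\,\delta .
\end{equation}
The two factors of $G$ have the same sign, and
$|1-e^{-x}|\ge1-e^{-|x|}\ge|x|/(1+|x|)$ for real $x$. Taking
$x=(t-\lambda)/\lambda$, we get
\begin{equation}\label{lower}
G(t)\ge\frac{|t-\lambda|^2}{\lambda+|t-\lambda|}.
\end{equation}
The right side increases with $|t-\lambda|$. So Lemma~\ref{var}, with
$\psi_j=u$, turns \eqref{upper} and \eqref{lower} into
$d^2/(\lambda+d)\le(1+e)\delta<4\delta$. This proves (a).

It remains to match the constant in (b). Let
$\eps=(\lambda+1)\delta^{1/3}\le1$. If $\eps\le\lambda$, then
$4\eps\le(\lambda+1)^2$, so that
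\[
\frac{d^2}{\lambda+d}<4\delta=\frac{4\eps^3}{(\lambda+1)^3}
\le\frac{\eps^2}{\lambda+\eps},
\]
and $d<\eps$. If $\eps>\lambda$, we use
$\int t\,d\mu=\lambda+((H-\lambda)u,u)\le\lambda+\delta$. By Lemma~\ref{var}
the spectrum meets $[0,\lambda+\delta]$, which lies in
$(\lambda-\eps,\lambda+\eps)$.

For the essential spectrum, let $\psi_j$ be unit vectors satisfying
\eqref{hyp} whose supports leave every compact set. They converge weakly to
zero, so both applications of Lemma~\ref{var} now produce points of $\ess(H)$.
\end{proof}

\begin{remark}\label{cap}
The bound $d<1$ cannot hold for all $\delta$. On the circle of length $2\pi$,
the function $u=1$ satisfies \eqref{hyp} with $\lambda=\delta=5/2$, while the
spectrum is $\{0,1,4,\dots\}$ and $d=3/2$. By (a), we do have $d<1$ whenever
$4(\lambda+1)\delta\le1$. At the endpoint $\lambda=0$, the estimate for
$\int t\,d\mu$ gives $d\le\delta$.
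\end{remark}

\section{Exhaustion Functions with Asymptotically Nonpositive Laplacian}
\label{sec-form}

From now on $M$ is complete and noncompact. Let $\rho:M\to[0,\infty)$ be a
proper $1$-Lipschitz function, and set
\[
Xv=\langle\n\rho,\n v\rangle,\qquad q=1-|\n\rho|^2 .
\]
Then $|Xv|\le|\n v|$ and $0\le q\le1$ almost everywhere. The main example is
$\rho=r$, where $X=\pa_r$ and $q=0$. The function $q$ is needed only for
solitons. We make two assumptions.
\begin{enumerate}
\item[(A)] For each $\eps>0$, the inequality $\Delta\rho+q\le\eps$ holds in
the sense of distributions outside a compact set.
\item[(B)] For each $\eps>0$, $\int_Me^{\eps\rho}=\infty$.
\end{enumerate}

Fix $0<\eps\le1/2$. By (A) there is an $R$ such that
\begin{equation}\label{weak}
\int_Mq\psi\le\int_M(X\psi+\eps\psi)
\end{equation}
for all nonnegative $\psi\in C_0^\infty(\{\rho>R-1\})$. Both sides are
continuous in the $W^{1,1}$ norm. By density, \eqref{weak} holds for every
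nonnegative $\psi\in W^{1,1}(M)$ that vanishes on $\{\rho<R\}$.

We first find a slowly varying function.

\begin{lem}\label{slow}
There is a $\phi\in W^{1,2}(M)$, vanishing on $\{\rho<R+1\}$, with
$\|\phi\|=1$ and $\|\n\phi\|\le2\eps$.
\end{lem}

\begin{proof}
Let $\chi=\min(1,(\rho-R-1)_+)$ and let $K$ be the compact set
$\{\rho\le R+2\}$. For $\tau>0$, the function
$\psi=\chi\,(e^{-2\eps\rho}-\tau)_+$ is Lipschitz with compact support, and
\[
X\psi\le1_K-2\eps(1-q)\psi\le1_K-2\eps\psi+q\psi .
\]
Thus \eqref{weak} gives $\eps\int_M\psi\le\vol(K)$. Letting $\tau\to0$, we see
that $e^{-\eps\rho}\in L^2$.

It follows that $\phi_T=\chi\min(e^{\eps\rho},Te^{-\eps\rho})$ is in $L^2$ for
every $T>0$, and
\[
|\n\phi_T|\le\eps\phi_T+e^{\eps(R+2)}1_K .
\]
The last term does not depend on $T$, whereas $\|\phi_T\|\to\infty$ as
$T\to\infty$ by (B) and monotone convergence. We take
$\phi=\phi_T/\|\phi_T\|$ with $T$ large.
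\end{proof}

The next lemma is the key step. It takes the place of both the smoothing and
the $L^1$ estimates. We write $\|v\|_*=\|v\|+\|\n v\|$.

\begin{lem}\label{key}
Let $\phi$ be as in Lemma~\ref{slow}. Then $\|q\phi\|\le3\sqrt\eps$, and
\[
|(\phi,Xv)|\le7\sqrt\eps\,\|v\|_*\qquad\text{for all }v\in W^{1,2}(M).
\]
\end{lem}

\begin{proof}
On $W^{1,2}(M)$ consider the Hermitian form
\[
B(h,v)=\int_M\bigl(X(h\bar v)+\eps h\bar v\bigr)=(Xh,v)+(h,Xv)+\eps(h,v).
\]
By \eqref{weak} with $\psi=|h|^2$, we have $B(h,h)\ge\int_Mq|h|^2\ge0$ on the
subspace of functions $h$ that vanish on $\{\rho<R\}$. In particular,
\[
\|q\phi\|^2\le B(\phi,\phi)\le2\|\n\phi\|+\eps\le5\eps .
\]

Let $\zeta=\min(1,(\rho-R)_+)$. Then $\zeta v$ lies in this subspace and
$B(\zeta v,\zeta v)\le3\|v\|_*^2$. Since $\zeta\phi=\phi$, the Cauchy--Schwarz
inequality for $B$ gives
\[
|B(\phi,v)|=|B(\phi,\zeta v)|\le\sqrt{15\eps}\,\|v\|_* .
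\]
Finally, $(\phi,Xv)$ differs from $B(\phi,v)$ by $(X\phi+\eps\phi,v)$, whose
modulus is at most $3\eps\|v\|$.
\end{proof}

\section{The $L^2$ Spectrum}\label{sec-spectrum}

Theorems~\ref{soliton} and~\ref{ricci} are both special cases of the following
result.

\begin{thm}\label{general}
If a complete noncompact manifold carries a proper $1$-Lipschitz function
$\rho\ge0$ satisfying {\rm(A)} and {\rm(B)}, then
$\sigma(-\Delta)=\ess(-\Delta)=[0,\infty)$.
\end{thm}

\begin{proof}
Suppose that $k\ge0$ and $d=\dist(k^2,\sigma(-\Delta))>0$. Given
$0<\eps\le1/2$, take $\phi$ from Lemma~\ref{slow} and set
\[
u=e^{ik\rho}\phi,\qquad w=(-\Delta-k^2)^{-1}u,\qquad v=e^{-ik\rho}w .
\]
We have $\|w\|\le1/d$ and $\|\n w\|^2=(u+k^2w,w)\le1/d+k^2/d^2$. Hence
$\|v\|_*\le C$, where $C$ depends only on $k$ and $d$.

Since $M$ is complete, the form domain of $-\Delta$ is $W^{1,2}(M)$, which
contains $u$. Therefore
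\begin{align*}
1=(u,u)&=(\n u,\n w)-k^2(u,w)\\
&=(\n\phi+ik\phi\n\rho,\;\n v+ikv\n\rho)-k^2(\phi,v)\\
&=(\n\phi,\n v)-ik(X\phi,v)+ik(\phi,Xv)-k^2(q\phi,v).
\end{align*}
Lemma~\ref{slow} bounds the first two terms and Lemma~\ref{key} the last two.
We obtain
\[
1\le C\bigl(2\eps+2k\eps+7k\sqrt\eps+3k^2\sqrt\eps\,\bigr),
\]
which is false for small $\eps$. Thus $\sigma(-\Delta)=[0,\infty)$. This set
has no isolated points, so it is also the essential spectrum.
\end{proof}

We now take $\rho=r=\dist(p,\cdot)$. As in \cite{CL}, the radial Ricci
curvature is \emph{asymptotically nonnegative} if
$\Ric(\pa_r,\pa_r)\ge-(n-1)\kappa(r)$ away from $p$ and its cut locus, where
$\kappa(t)\to0$ as $t\to\infty$. A finite volume \emph{decays exponentially at
$p$} if there is an $\eps_0>0$ such that $\vol\{r\ge t\}\le e^{-\eps_0t}$ for
all large $t$.

\begin{proof}[Proof of Theorem~\ref{ricci}]
If $\int_Me^{\eps r}=C<\infty$ for some $\eps>0$, then the volume is finite
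and $\vol\{r\ge t\}\le Ce^{-\eps t}\le e^{-\eps t/2}$ for large $t$. This is
excluded, so (B) holds.

Condition (A) is the usual Laplacian comparison, whose proof we include. In
polar coordinates at $p$, write the volume element as
$J(t,\theta)\,dt\,d\theta$ for $0<t<c(\theta)$, where $c(\theta)$ is the cut
distance. Given $\eps>0$, we claim that $\pa_tJ\le\eps J$ for $t\ge R$, with
$R$ independent of $\theta$.

This is trivial for $n=1$. For $n\ge2$, the function $y=\pa_t\log J/(n-1)$
satisfies the Riccati inequality $y'+y^2\le\kappa$. Let $a=\eps/(2n-2)$ and
choose $t_0>0$ with $\kappa\le a^2$ on $[t_0,\infty)$. Beyond $t_0$, the
function $z=y-a$ satisfies $z'\le-z^2$ wherever it is positive. So if $t>t_0$
and $z(t)>0$, then $z>0$ and $(1/z)'\ge1$ on $[t_0,t]$, whence
$z(t)\le1/(t-t_0)$. Thus $y\le2a$ for $t\ge R=t_0+1/a$, which is the claim.

For nonnegative $\psi\in C_0^\infty(\{r>R\})$ we now have
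\[
\int_0^{c(\theta)}(\pa_t\psi+\eps\psi)J\,dt
\ge\int_0^{c(\theta)}\pa_t(\psi J)\,dt
=\lim_{t\uparrow c(\theta)}\psi J\ge0 .
\]
Integration in $\theta$ gives (A), and Theorem~\ref{general} applies.
\end{proof}

\begin{remark}
For $\rho=r$, condition (A) says that $\limsup_{r\to\infty}\Delta r\le0$ in
the sense of distributions. Theorem~\ref{general} and the first paragraph of
the last proof therefore also give the more general \cite[Theorem 6.2]{CL}.
\end{remark}

\section{Shrinking Ricci Solitons}\label{sec-soliton}

Let $(M,g,f)$ be a complete noncompact gradient shrinking Ricci soliton,
scaled so that $\Ric+\n^2f=g/2$, and let $S$ be its scalar curvature. After
adding a constant to $f$, the trace of this equation and Hamilton's
identity~\cite{Ham} read
\[
S+\Delta f=\frac n2,\qquad S+|\n f|^2=f .
\]
We use three basic facts about the geometry of such solitons:
\begin{enumerate}
\item $S\ge0$ (Chen~\cite{Chen});
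\item $f\ge(r-c)^2/4$ for some constant $c$ and all large $r$
(Cao--Zhou~\cite[Theorem 1.1]{CZ});
\item the volume of balls grows at least linearly, so that $\vol(M)=\infty$
(Munteanu--Wang~\cite[Theorem 1.6]{MW}).
\end{enumerate}
As in \cite{CZ,LZ,CL}, the square root of the potential plays the role of the
distance.

\begin{proof}[Proof of Theorem~\ref{soliton}]
By (1), $F=f+1\ge1$. The function $\rho=2\sqrt F$ is smooth, and it is proper
by (2). We compute
\[
q=1-\frac{|\n f|^2}{F}=\frac{S+1}{F},\qquad
\Delta\rho=\frac{\Delta f}{\sqrt F}-\frac{|\n f|^2}{2F^{3/2}}
\le\frac{n/2-S}{\sqrt F}.
\]
Thus $0<q\le(S+1)/\sqrt F$. It follows that $\rho$ is $1$-Lipschitz and
\[
\Delta\rho+q\le\frac{n+2}{\rho},
\]
which gives (A). Condition (B) follows from (3), and Theorem~\ref{general}
completes the proof.
\end{proof}

\end{document}
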